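# Exact Leading-Order Hall Response of a Spin-Orbit Coupled Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this letter we derive the interaction induced Hall response of a Raman-coupled condensate from the full spinor Gross-Pitaevskii equation, without a trial function or a band projection. In the plane wave phase we prove both directions of the response, at leading order in the ratio of trap energy to recoil energy. The result holds for any spin, any repulsive interaction and any driving amplitude. It contains two coefficients: the momentum derivative of the dressed interaction, and the third derivative of the band. The second is missing from the variational theory, and it makes the response survive for spin-independent interactions. In the stripe phase we obtain the sliding velocity in the Thomas-Fermi regime, and show that free breathing produces no net drift at first or second order in its amplitude.

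---

A Hall response converts a drive along one direction into a current along another. In a Raman-coupled condensate [1] the single-particle motion along the beams separates from the transverse motion, so such a response must come from collisions. Chen and Zhai [2] predicted one, using a Gaussian trial function whose spin follows the center-of-mass momentum. In the plane wave phase they found a coupling between the dipole and breathing modes, which disappears with the spin-dependent interaction $g_2$. In the stripe phase they found that radial compression makes the stripes slide.

Later work treated trapped modes by hydrodynamics at $g_2=0$ [3] and by one-dimensional Bogoliubov calculations [4]. The momentum dependence of the dressed interaction is now understood as a density-dependent gauge field, which violates Kohn's theorem [5,6] and has been realized experimentally [7]. Higher derivatives of the band are known to make an expanding cloud asymmetric [8], and moving stripes have been studied in Ref. [9]. Rigorous results cover ground states and their limits, together with approximate center-of-mass laws [10]. To our knowledge, the Hall response itself has not been derived in a controlled limit.

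Here we give such a derivation, and it changes the conclusion of Ref. [2]. Compression changes the interaction energy, and it also changes the longitudinal momentum spread. In an asymmetric band the spread carries a current. The two contributions enter at the same order, and only the first needs $g_2$. We prove that they make up the whole leading-order response, and evaluate them in closed form for a sudden radial expansion at any interaction strength.

***Model.*** With $\hbar=m=k_0=1$, the motion along the beams is described by

$$h(k)=\tfrac12(k-Z)^2+M,$$

where $Z$ and $M$ are Hermitian matrices. The spin-1 model of Ref. [2] has $Z=\mathrm{diag}(-1,1,3)$. For spin $1/2$, $Z=\sigma_z$ and $M=(\Omega\sigma_x+\delta\sigma_z)/2$. The interaction energy density $W(\psi)\ge0$ is any quartic form invariant under a global phase, such as $g_0|\psi|^4+g_2|\psi^\dagger\mathbf S\psi|^2$. We write $F=\partial W/\partial\psi^\dagger$ and do not assume that $g_2/g_0$ is small.

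Let $\epsilon(k)$ be the lowest eigenvalue of $h$, with the energy zero chosen so that $\min\epsilon=0$. Let $\xi(k)$ be its unit eigenvector, with $\xi^\dagger\xi'=0$. We assume that the global minimum is attained at one momentum $k_1$ (plane wave phase) or at two momenta $k_\pm$ (stripe phase). At each such $k_\sigma$ the eigenvalue is assumed simple, with $1/m_\sigma=\epsilon''(k_\sigma)>0$. Higher local minima are allowed.

The small parameter is $\eta=(\hbar\omega_\perp/2E_{\rm R})^{1/2}$, where $\omega_\perp$ is the initial radial frequency and $E_{\rm R}$ the recoil energy. We use radial oscillator units, set $\|\psi\|=1$, and absorb the atom number into $W$. With $p=-i\partial_x$, the Gross-Pitaevskii equation is

$$i\partial_t\psi=\Big[\eta^{-2}h(\eta p)+\hat\Delta+\tfrac12p_\perp^2+V\Big]\psi+F(\psi).\tag{1}$$

Here $V=V_0+\lambda(t)r_\perp^2/2$ and $V_0=(\omega_x^2x^2+r_\perp^2)/2$, with $\omega_x>0$. The drive $\lambda$ is any bounded, piecewise smooth function. The constant matrix $\hat\Delta$ is a detuning on the trap scale, used only in the stripe phase. We take $\eta\to0$ with $t$ and all other parameters fixed. The ratio of mean-field energy to trap energy is arbitrary.

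Let $\Sigma$ be the space of functions with $\psi$, $\nabla\psi$ and $r\psi$ square integrable. It embeds in $L^6$, and compactly in $L^2\cap L^4$. We use the standard facts that defocusing cubic Schrödinger systems in harmonic traps have ground states, and have unique global solutions in $\Sigma$ obeying the Ehrenfest identities [10,11]. The rotation $e^{iZx/\eta}$ puts Eq. (1) in standard form. The energy $E$, defined with the initial trap $V_0$, obeys

$$\dot E=-\lambda\,\mathrm{Re}\langle\mathbf r_\perp\psi,\mathbf p_\perp\psi\rangle.\tag{2}$$

Since $|\dot E|\le C(1+|E|)$, it stays bounded on bounded time intervals. Constants $c,C>0$ never depend on $\eta$.

***Envelope Function Approach.*** Write $\xi_\sigma=\xi(k_\sigma)$ and $\Delta_\sigma=\xi_\sigma^\dagger\hat\Delta\xi_\sigma$. Averaging $W(\sum_\sigma e^{i\vartheta_\sigma}\xi_\sigma u_\sigma)$ over the phases gives $\sum f_{\sigma\sigma'}|u_\sigma|^2|u_{\sigma'}|^2$, which defines the symmetric matrix $f_{\sigma\sigma'}$. The envelope equation is

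$$i\partial_tu_\sigma=\Big[\frac{p^2}{2m_\sigma}+\frac{p_\perp^2}{2}+\Delta_\sigma+V+2\sum_{\sigma'}f_{\sigma\sigma'}|u_{\sigma'}|^2\Big]u_\sigma.\tag{3}$$

We denote its energy in the trap $V_0$ by $E_0$. With two minima it is the familiar dressed mixture [1,12]. We first justify it, using the band-adapted test functions of effective mass theory [13].

**Theorem 1.** *Suppose that $E[\psi(0)]$ is bounded as $\eta\to0$, and that $\psi-\sum_\sigma e^{ik_\sigma x/\eta}\xi_\sigma u_\sigma\to0$ in $L^2$ at $t=0$. Then this holds at every $t$, in $L^2\cap L^4$, with $u$ solving Eq. (3). Ground states of Eq. (1) satisfy the hypothesis along a subsequence. For them, $u(0)$ minimizes $E_0$ and $E\to E_0[u(0)]$.*

*Proof.* Take a smooth partition of unity $\chi_\sigma(k)$ with $\chi_\sigma=1$ near $k_\sigma$, and put $\psi_\sigma=e^{-ik_\sigma x/\eta}\chi_\sigma(\eta p)\psi$. On the support of $\chi_\sigma$,

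$$h(k)\ge c\,[(k-k_\sigma)^2+1-\xi_\sigma\xi_\sigma^\dagger].\tag{4}$$

Also $[x,\chi_\sigma(\eta p)]=O(\eta)$. The energy bound therefore makes $\psi_\sigma$ bounded in $\Sigma$, and its component orthogonal to $\xi_\sigma$ is $O(\eta)$ in $L^2$.

Test Eq. (1) against

$$\Phi=e^{ik_\sigma x/\eta}\,\xi(k_\sigma+\eta p)\phi,\qquad\hat\phi\in C_c^\infty.\tag{5}$$

On $\Phi$, the operator $\eta^{-2}h$ acts by multiplying $\hat\phi$ by $\eta^{-2}\epsilon(k_\sigma+\eta p)$, which tends to $p^2/2m_\sigma$. Hence $\langle\Phi,\psi(t)\rangle$ is uniformly Lipschitz in $t$.

By the Arzelà-Ascoli theorem and compactness, a subsequence has $\psi_\sigma(t)\to\xi_\sigma u_\sigma(t)$ for all $t$, weakly in $\Sigma$ and strongly in $L^2\cap L^4$. Terms with a nonzero power of $e^{i(k_+-k_-)x/\eta}$ vanish by the Riemann-Lebesgue lemma. What remains is Eq. (3), and uniqueness gives convergence of the whole family.

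For ground states, sums of the functions (5) as trial states give $\limsup E\le\min E_0$. The same compactness, the inequality $h\ge\epsilon$ and weak lower semicontinuity give $\liminf E\ge E_0[u]$. ∎

***Plane Wave Phase:*** Now there is one envelope $u$, with mass $m_*$ and a unique positive ground state $u_0$. The dipole frequency is $\omega_D=\omega_x/\sqrt{m_*}$. Put $f(k)=W(\xi(k))$, assume $f=f(k_1)>0$, and define

$$\alpha=\frac{\epsilon'''(k_1)}{\epsilon''(k_1)},\qquad\beta=\frac{f'(k_1)}{f(k_1)},\qquad Y[u]=\alpha K+\beta U,\tag{6}$$

where $K=\|pu\|^2/2m_*$ and $U=f\int|u|^4$. The observables are $X=\langle x\rangle$ and $I_\perp=\langle r_\perp^2\rangle$.

**Theorem 2.** *Let $\psi_0$ be a ground state of Eq. (1).*

*(a) Start from $e^{i\kappa r_\perp^2/2}\psi_0$, with any real $\kappa$ and any drive $\lambda(t)$. Then*

$$X(t)=\eta\int_0^t\cos\omega_D(t-t')\,[Y(t')-Y(0)]\,dt'+o(\eta),\tag{7}$$

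*where $Y(t)=Y[u(t)]$ and $u$ solves Eq. (3) with $u(0)=e^{i\kappa r_\perp^2/2}u_0$.*

*(b) Start from $\psi_0$ displaced along $x$ by any $X_0$, with $\lambda=0$. Put $q(t)=-m_*\omega_DX_0\sin\omega_Dt$. Then*

$$I_\perp(t)-I_\perp(0)=2\eta\,\mathrm{Re}\langle r_\perp^2u_0,v(t)\rangle+o(\eta),\tag{8}$$

*where $v(0)=0$ and $v$ is the Bogoliubov response to the perturbation $q(t)Y$:*

$$i\dot v=\Big(\frac{p^2}{2m_*}+\frac{p_\perp^2}{2}+V_0-\mu+4fu_0^2\Big)v+2fu_0^2\bar v+q\Big(\frac{\alpha p^2}{2m_*}+2\beta fu_0^2\Big)u_0.\tag{9}$$

*Here $\mu$ is the chemical potential of $u_0$.*

*Proof.* Remove the factor $e^{ik_1x/\eta}$ and measure $k$ from $k_1$. Then $h(k)=h_0+kh_1+k^2/2$. From here on $\xi$ and $\xi'$ denote values at $k=0$, so that

$$h_0\xi=0,\qquad\xi^\dagger h_1\xi=0,\qquad h_0\xi'=-h_1\xi.\tag{10}$$

Fix the phase of $\psi_0$ so that $\psi_0\to\xi u_0$.

*Step 1: the spin follows the momentum.* Define

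$$\|\psi\|_\eta^2=\|\psi\|_\Sigma^2+\eta^{-2}\|(1-\xi\xi^\dagger)\psi\|^2,\qquad Tu=\xi u+\xi'\frac{\eta p}{1+\eta^2p^2}\,u.$$

By Eqs. (4) and (10), the quadratic part $Q$ of $E$ is equivalent to $\|\cdot\|_\eta^2$, uniformly in $\eta$. The map $T$ is uniformly bounded from $\Sigma$ to this norm. For $\hat\phi\in C_c^\infty$ we have $\|T\phi-\xi(\eta p)\phi\|_\eta\to0$.

Suppose $\psi$ is bounded in $\|\cdot\|_\eta$ and tends weakly to $\xi u$. Then $Q(T\phi,\psi)\to Q_0(\phi,u)$, where $Q_0$ is the quadratic part of $E_0$. This holds first for the test functions, and then for all $\phi\in\Sigma$ by density. The quartic energy converges by compactness, so

$$Q(\psi-Tu)=E[\psi]-E_0[u]+o(1).\tag{11}$$

By Theorem 1, $\|\psi_0-Tu_0\|_\eta\to0$. The radial phase factor commutes with $T$ and preserves this property.

At later times put $\rho(t)=\limsup\|\psi-Tu\|_\eta^2$. Since $\psi-Tu$ tends weakly to zero, the right sides of Eq. (2) for $\psi$ and for $u$ differ by at most $C\|\psi-Tu\|_\eta^2+o(1)$. Equation (11) gives $\rho(t)\le C\int_0^t\rho$. Therefore

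$$\|\psi(t)-Tu(t)\|_\eta\to0\quad\text{for every }t.\tag{12}$$

*Step 2: an exact equation of motion.* Following the band position operator of Ref. [14], we subtract the interband part of $x$:

$$\tilde x=x-\eta A,\qquad A=i(\xi'\xi^\dagger-\xi\xi'^\dagger).$$

Then $A\xi=i\xi'$. The Hermitian matrix

$$B(k)=h'(k)-i[h(k),A]-k/m_*=B_0+kB_1$$

is linear in $k$, and Eq. (10) gives $B_0\xi=0$.

A commutator with $h(k)$ has zero mean in an eigenvector of $h(k)$. Hence $\xi(k)^\dagger B(k)\xi(k)=\epsilon'(k)-k/m_*$. Orders $k$ and $k^2$ of this identity read

$$\xi^\dagger B_1\xi=0,\qquad\xi'^\dagger B_0\xi'+2\,\mathrm{Re}\,\xi'^\dagger B_1\xi=\epsilon'''/2.\tag{13}$$

With $P=\langle p\rangle$, the Ehrenfest identities for Eq. (1) are exactly

$$\frac{d\langle\tilde x\rangle}{dt}=\frac{P}{m_*}+\eta Y_\eta[\psi],\qquad\dot P=-\omega_x^2X,\tag{14}$$

$$Y_\eta[\psi]=\eta^{-2}\langle B(\eta p)\rangle+2\,\mathrm{Re}\langle-iA\psi,F(\psi)\rangle.$$

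Because $B_0\xi=0$ and $\xi^\dagger B_1\xi=0$, the quadratic and quartic forms in $Y_\eta$ are bounded uniformly in $\|\cdot\|_\eta$. Using Eq. (13) and $f'=2\,\mathrm{Re}\,\xi'^\dagger F(\xi)$, we find

$$Y_\eta[Tu]\to\tfrac12\epsilon'''\|pu\|^2+f'\!\int|u|^4=Y[u].\tag{15}$$

Also $\xi^\dagger A\xi=0$, so $\langle A\rangle=O(\eta)$ and $\langle\tilde x\rangle=X+O(\eta^2)$.

For the stationary state $\psi_0$, Eq. (14) gives $X=0$ and $P/m_*=-\eta Y_\eta[\psi_0]$. The radial phase factor changes none of these quantities. Solving the oscillator equations (14) gives Eq. (7), with $Y_\eta[\psi]$ in place of $Y$ and an error $O(\eta^2)$. Equations (12) and (15) and dominated convergence prove (a).

*Step 3: the moving frame.* Put $a=X_0\cos\omega_Dt$, so that $q=m_*\dot a$ and $\dot q=-\omega_x^2a$. As in the harmonic potential theorem [15], but with $\tilde x$ in place of $x$, write $\psi=e^{-iap}e^{iq\tilde x}\tilde\psi$. This transformation is uniformly bounded in $\|\cdot\|_\eta$ and leaves $I_\perp$ unchanged.

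The first identity in Eq. (14) also states that

$$\frac{d}{ds}E[e^{is\tilde x}\psi]=\Big(\frac P{m_*}+\eta Y_\eta\Big)[e^{is\tilde x}\psi].$$

The translation adds $\omega_x^2a\langle x\rangle$ to the energy, and the time dependence of the frame adds $-\dot aP+\dot q\langle\tilde x\rangle$. Up to a phase, $\tilde\psi$ therefore evolves with the Hamiltonian $G+\eta R_t$, where

$$G=E-\mu_\eta\|\cdot\|^2,\qquad R_t[\psi]=\int_0^{q}Y_\eta[e^{is\tilde x}\psi]\,ds+\omega_x^2a\langle A\rangle.$$

Here $\mu_\eta\to\mu$ is the chemical potential of $\psi_0$, so $G'(\psi_0)=0$. Primes on functionals denote $\delta/\delta\psi^\dagger$.

Put $w=\tilde\psi-\psi_0$, so $w(0)=0$. Both $\psi_0$ and $w$ are bounded in $L^6$. By Hölder's inequality, every quartic term with at least two factors of $w$ is $O(\|w\|\,\|w\|_\eta)$. Thus

$$G[\tilde\psi]-G[\psi_0]\ge c\|w\|_\eta^2-C\|w\|^2.$$

The functionals $R_t$ and $\partial_tR_t$ are uniformly Lipschitz on bounded sets. The energy balance and the equation for $w$ give

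$$\frac{d}{dt}\Big\{G[\tilde\psi]+\eta R_t[\tilde\psi]-\eta R_t[\psi_0]\Big\}=O(\eta\|w\|_\eta),$$

$$\frac{d}{dt}\|w\|^2=2\,\mathrm{Im}\langle w,F(\tilde\psi)-F(\psi_0)+\eta R_t'(\tilde\psi)\rangle=O(\|w\|_\eta^2+\eta\|w\|_\eta).$$

Gronwall's inequality now gives $\|w\|_\eta=O(\eta)$.

Test the equation for $w/\eta$ against the functions (5), as in Theorem 1. Then $w/\eta$ tends weakly to $\xi v$, where $v$ solves the Bogoliubov equation driven by the limit of $R_t'$.

To find this limit, note that $e^{-i\eta sA}\xi=\xi+\eta s\xi'+O(\eta^2)$. This implies $\|e^{is\tilde x}Tu-Te^{isx}u\|_\eta\to0$. By Eq. (15),

$$R_t[Tu]\to\int_0^qY[e^{isx}u]\,ds=qY[u]+\frac{\alpha q^2}{2m_*}\langle p\rangle_u+\frac{\alpha q^3}{6m_*}\|u\|^2.$$

The directional derivatives converge too, since these functionals are polynomials of degree four. The second term drives only the part of $v$ that is odd in $x$, and the third only changes the phase. Neither affects $I_\perp$, so both may be dropped, leaving Eq. (9). Finally, $I_\perp(t)-I_\perp(0)=2\,\mathrm{Re}\langle\mathbf r_\perp\psi_0,\mathbf r_\perp w\rangle+O(\eta^2)$, which proves (b). ∎

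The term $\beta U$ is the mechanism of Ref. [2]. The term $\alpha K$ is lost there because the trial function samples the band at a single momentum.

Both terms can be obtained from measured cloud widths. For the envelope, put $I_x=m_*\langle x^2\rangle$. Its virial identities are

$$\ddot I_x=4K-2\omega_D^2I_x+2U,\tag{16}$$

$$U=\tfrac12(\ddot I_x+\ddot I_\perp)+2\omega_D^2I_x+(2+\lambda)I_\perp-2E_0,$$

with $\dot E_0=-\lambda\dot I_\perp/2$. Thus Eq. (7) predicts the Hall signal from $I_x(t)$ and $I_\perp(t)$ alone.

One protocol can be solved at any interaction strength. Switch off the radial trap ($\lambda=-1$) and give a strong outward kick $\kappa$. With $b=1+\kappa t$, the substitution $u=b^{-1}e^{i\kappa r_\perp^2/2b}\varphi(x,\mathbf r_\perp/b,t)$ gives

$$i\dot\varphi=H_x\varphi+b^{-2}\big(\tfrac12p_\perp^2+2f|\varphi|^2\big)\varphi,\qquad H_x=\frac{p^2}{2m_*}+\frac{\omega_x^2x^2}{2}.$$

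The norm $\|(1+H_x+p_\perp^2)\varphi\|$ is an algebra norm and is conserved by the linear terms. Since $\int_0^\infty b^{-2}dt=1/\kappa$, Duhamel's formula gives $\varphi=e^{-iH_xt}u_0+O(1/\kappa)$ in this norm. Hence $\int U\,dt=O(1/\kappa)$, and $K$ oscillates as in a free oscillator.

Let $K_0$ and $U_0$ be the ground state values. In equilibrium, Eq. (16) gives $\omega_D^2I_x/2=K_0+U_0/2$. It follows that $K(t)=K_0+\tfrac12U_0\sin^2\omega_Dt+O(1/\kappa)$. Equation (7) becomes

$$X(t)=\frac{\eta U_0}{\omega_D}\Big[\Big(\frac\alpha3-\beta\Big)\sin\omega_Dt-\frac\alpha6\sin2\omega_Dt+O(\kappa^{-1})\Big]+o(\eta).\tag{17}$$

In laboratory units the prefactor is $U_0/(\hbar\omega_Dk_0)$. The signal is proportional to the interaction energy, and its two harmonics measure $\alpha$ and $\beta$ separately. In particular, **the leading Hall response vanishes for all protocols if and only if $\alpha=\beta=0$.**

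For spin $1/2$, take $W=g_0|\psi|^4+g_2(\psi^\dagger\sigma_z\psi)^2$. Put $\Lambda=[(k-\delta/2)^2+\Omega^2/4]^{1/2}$ and $s_z=(k-\delta/2)/\Lambda$. Then $\epsilon=k^2/2-\Lambda+\text{const}$ and $f=g_0+g_2s_z^2$. At the minimum,

$$\alpha=\frac{3m_*s_z(1-s_z^2)}{\Lambda^2},\qquad\beta=\frac{2g_2s_z(1-s_z^2)}{\Lambda(g_0+g_2s_z^2)}.$$

Thus $\alpha\ne0$ whenever $\Omega\delta\ne0$, even for $g_2=0$. For small $\delta$ and $\Omega<4E_{\rm R}$ we have $\Lambda\simeq1$ and $m_*\simeq s_z^{-2}$. For small $g_2$ this gives $\beta/\alpha\simeq2s_z^2g_2/3g_0$. With $|g_2|/g_0\simeq0.005$, as in $^{87}$Rb [2], the new term dominates Eq. (17) by a factor of several hundred.

For a weak drive $\lambda\propto e^{-i\omega t}$, write $\delta Y=\chi(\omega)\lambda/2$. By Onsager reciprocity for the envelope, the same function governs Eq. (9). The forced parts of the two responses are

$$\dot X=\frac{\eta\,\omega^2\chi(\omega)}{2(\omega^2-\omega_D^2)}\,\lambda,\qquad\delta I_\perp=\eta\chi(\omega_D)\,q.\tag{18}$$

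To first order in $f$, the radial Gaussian breathes freely, so $\delta U=2U_0\lambda/(4-\omega^2)$. The axial energy $K+\omega_D^2I_x/2$ changes at the rate $-2f\int j_x\partial_x|u|^2$. This is $O(f^2)$, because the axial current $j_x$ is $O(f)$. Equation (16) then gives $\delta K=-\omega_D^2\delta U/(4\omega_D^2-\omega^2)$, and so

$$\chi(\omega)=\frac{4U_0}{4-\omega^2}\Big[\beta-\frac{\alpha\,\omega_D^2}{4\omega_D^2-\omega^2}\Big].\tag{19}$$

Both linear responses therefore survive at $g_2=0$. At $\omega=\omega_D$ the coupling is $\beta-\alpha/3$ rather than $\beta$.

In the opposite limit we use the Thomas-Fermi approximation to Eq. (3). The cloud then scales [16], with $\mathcal V=b_xb_\perp^2$ and

$$\ddot b_x+\omega_D^2b_x=\frac{\omega_D^2}{b_x\mathcal V},\qquad\ddot b_\perp+(1+\lambda)b_\perp=\frac1{b_\perp\mathcal V}.\tag{20}$$

Since $U=U_0/\mathcal V$ and $K=U_0\dot b_x^2/2\omega_D^2$, Eq. (7) holds with

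$$Y=U_0\Big[\frac\beta{\mathcal V}+\frac{\alpha\,\dot b_x^2}{2\omega_D^2}\Big],\qquad U_0=\frac{2\mu}7.$$

Here the new term is quadratic in the amplitude and doubles the frequency. Linearizing Eq. (20) gives

$$\chi(\omega)=\frac{4\beta U_0(2\omega_D^2-\omega^2)}{(3\omega_D^2-\omega^2)(4-\omega^2)-2\omega_D^2}.\tag{21}$$

The dipole mode is resonant with a breathing mode at $\omega_D=\sqrt3\,\omega_\perp$.

***Stripe Phase:*** Theorem 1 shows that the density contains the fringe $2\,\mathrm{Re}[\xi_-^\dagger\xi_+\bar u_-u_+e^{i(k_+-k_-)x/\eta}]$. Its displacement is $x_s=-\eta(\theta_+-\theta_-)/(k_+-k_-)$, where $\theta_\sigma=\arg u_\sigma$.

Take $m_+=m_-=m_*$, as for spin $1/2$, and use the Thomas-Fermi approximation. Wherever $n_\sigma>0$, the equilibrium densities obey $2\sum_{\sigma'}f_{\sigma\sigma'}n_{\sigma'}=\mu-\Delta_\sigma-V_0$. The two profiles need not be proportional. Even so, the continuity and Bernoulli equations are solved by the densities $n_\sigma(x/b_x,\mathbf r_\perp/b_\perp)/\mathcal V$ and the phases

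$$\theta_\sigma=\frac{m_*\dot b_x}{2b_x}x^2+\frac{\dot b_\perp}{2b_\perp}r_\perp^2-\Delta_\sigma t-(\mu-\Delta_\sigma)\int_0^t\frac{dt'}{\mathcal V}.$$

Indeed, the quadratic terms of the Bernoulli equation reproduce Eq. (20), and the constant terms cancel. The relative phase is uniform, so the stripes slide rigidly:

$$\dot x_s=v_0\Big(1-\frac1{\mathcal V}\Big),\qquad v_0=\frac{\eta(\Delta_+-\Delta_-)}{k_+-k_-}.\tag{22}$$

No interaction constant appears. The variational phase equation of Ref. [2] has the same structure, but it assumes a common Gaussian profile for the two components.

Now let the cloud breathe freely in the original trap, with small amplitude $\zeta$. Write $b_j=e^{s_j}$ for $j=x,y,z$, with frequencies $\omega_j=\omega_D,1,1$, and put $S=\sum_js_j=\ln\mathcal V$. Equation (20) gives

$$\sum_j\frac{\ddot b_j}{\omega_j^2}=\sum_j(e^{-s_j-S}-e^{s_j})=-5S+\tfrac52S^2+O(\zeta^3)=5\Big(\frac1{\mathcal V}-1\Big)+O(\zeta^3).$$

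Integrating Eq. (22), we obtain

$$x_s=-\frac{v_0}5\Big(\frac{\dot b_x}{\omega_D^2}+2\dot b_\perp\Big)+\text{const}+O(\zeta^3t).\tag{23}$$

Through second order the stripes only oscillate. In this regime a steady drift, like the one found in Ref. [2] after halving the radius, is a higher-order effect. A small permanent change $\lambda$ of the trap does give a linear drift, $-2v_0\lambda/5$.

The cancellation is complete in a waveguide, where $\omega_x=0$ and the envelopes do not depend on $x$. By two-dimensional scale invariance [17], the scaled envelopes then solve Eq. (3) exactly, for any masses and with quantum pressure included. Equation (22) holds with $\mathcal V=b_\perp^2$.

Here $b_\perp$ is the modulus of a complex solution of the linear oscillator equation, whose phase advances at the rate $b_\perp^{-2}$. In a static final trap of frequency $\omega_f$, this phase gains $\pi$ in each half period. The mean velocity is therefore $v_0(1-\omega_f/\omega_\perp)$, whatever the history. It vanishes at every amplitude if the original trap is restored.

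***Summary:*** We have proved that the leading Hall response in the plane wave phase is governed, in both directions, by $Y=\alpha K+\beta U$. Spin-dependent interactions are not needed for it, since an asymmetric band and ordinary repulsion suffice. Equation (17) provides a closed-form test at any interaction strength. In the stripe phase, the sliding is fixed by the band offset and the volume of the cloud.

The theorems concern Gross-Pitaevskii dynamics at fixed times as $\eta\to0$. Theorem 2 requires a unique global band minimum, so it does not cover plane wave states exactly on the degeneracy line. Equations (20)–(23) also use the Thomas-Fermi approximation, except in the waveguide case.
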